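# Rational manifold models from a mapping telescope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramidi proved that a duality group of dimension $d>2$ with a finite classifying space is the fundamental group of a compact $(d+3)$-manifold with rationally acyclic universal cover. We give a short proof. It uses one mapping telescope, one explicit cycle, and the repeated removal of a disc from a manifold. It also shows that the duality hypothesis is unnecessary.

## 1. Introduction

**Theorem A** (Avramidi [2]). *Let $\Gamma$ be a $d$-dimensional duality group with a finite classifying space, and let $n\ge\max(d+3,6)$. There is a compact smooth $n$-manifold $M$ with $\pi_1\partial M\cong\pi_1M\cong\Gamma$ whose universal cover is $\mathbb Q$-acyclic.*

Thus $M\to B\Gamma$ is a rational equivalence. The case $d>2$, $n=d+3$ is the main theorem of [2] (Theorem 3 in the arXiv version), and the statement above is its full form (Theorem 17). The integral analogue is false: an aspherical manifold with fundamental group $F_2^d$ has dimension at least $2d$ [3]. Avramidi uses Theorem A to disprove a rational analogue of the Singer conjecture; we do not repeat that deduction.

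**The known proof.** The only earlier proof I know is that of [2]. It has three parts.

1. A rational equivariant Moore space for the dualizing module is built cell by cell, using Quillen's rational homotopy theory and the cellular Lie model. Rational realization results of this kind were proved earlier by J. R. Smith [12].
2. The resulting finite pair is shown to be a rational Poincaré pair. This uses a stable uniqueness theorem proved by obstruction theory, a comparison with a regular neighbourhood, and a destabilization lemma.
3. The rational $\pi$–$\pi$ theorem is applied. It is quoted from Anderson's theory of surgery with coefficients [1].

**What is new.** We replace each of the three parts.

1. The Moore space is an explicit mapping telescope, constructed in one paragraph (Lemma 1). It is never made finite.
2. The only duality statement we need is read off from a formula for the fundamental cycle (Lemma 2).
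3. No $\pi$–$\pi$ theorem is quoted. After ordinary surgery below the middle dimension we remove discs one at a time, by the same argument in even and odd dimensions (Section 4).

The duality hypothesis enters only in Lemma 1, and Section 5 removes it there. This answers the question, raised in a footnote to the introduction of [2], of whether that hypothesis is necessary.

**Theorem B.** *The conclusion of Theorem A holds for $n\ge\max(d+3,6)$ whenever $\Gamma$ has a finite classifying space and $H^j(\Gamma;\mathbb Q\Gamma)=0$ for $j>d$.*

**Sources of the ideas.** Splitting a suspension by the eigenvalues of a power map is a classical device; see for example [7]. The cycle in Lemma 2 is the Bieri–Eckmann fundamental class [4], used in the spirit of Klein's dualizing spectrum [10]. Removing discs is Wall's handle subtraction [13, Chapter 4]. To my recollection, Wall also notes there that Hudson's theorem supplies the discs in odd dimensions for 2-connected pairs.

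## 2. Conventions and classical tools

Chains and homology have rational coefficients unless stated otherwise, and $\bar H$ denotes reduced homology. Put $R=\mathbb Q\Gamma$. Let $K$ be a finite simplicial model for $B\Gamma$. For a space over $K$, a tilde denotes the induced $\Gamma$-cover. The finitely supported cochains $C_c^*(\tilde K)$ form a finite complex of finitely generated free $R$-modules, with cohomology $H^*(K;R)$.

We use four classical facts.

**(T1) Framed bordism** (Pontryagin–Thom and Serre [11]). For a CW pair $(Y,X)$, every class in $H_n(Y,X)$ has a nonzero multiple of the form $f_*[M]$, where $M$ is a compact stably framed manifold and $f:(M,\partial M)\to(Y,X)$.

**(T2) Surgery below the middle dimension** [13, Chapter 1]. Let $V$ be a compact stably framed manifold of dimension $v\ge5$. Let $g:V\to B$ be a map to a connected CW complex with finitely presented fundamental group. After a framed bordism over $B$ relative to $\partial V$, the manifold $V$ is connected and $g$ is a $\pi_1$-isomorphism. If $B$ is homotopy equivalent to a finite complex, $g$ can also be made $\lfloor v/2\rfloor$-connected.

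**(T3) Rational Hurewicz theorems.** Let $A$ and $B$ be simply connected CW complexes.

- If $\bar H_j(B)=0$ for $j<m$, then $\pi_j(B)\otimes\mathbb Q\cong H_j(B)$ for $2\le j\le 2m-2$ [9].
- If a map $A\to B$ has $H_j(B,A)=0$ for $j<i$, where $i\ge3$, then $\pi_i(B,A)\otimes\mathbb Q\cong H_i(B,A)$. This is the usual relative Hurewicz theorem applied to the rationalized map.

**(T4) Embedding a disc** (Hudson [8, Theorem 1], restated in [5, Theorem C.7]). Let $M$ be a compact smooth $n$-manifold. If $i\le n-3$ and $(M,\partial M)$ is $(2i-n+1)$-connected, then every map $(D^i,S^{i-1})\to(M,\partial M)$ is homotopic through maps of pairs to a proper smooth embedding. For $2i<n$ this is general position.

## 3. The target

Write $CF$ for the cone on $F$.

**Lemma 1.** *There are a simply connected $\Gamma$-CW complex $F$ and a quasi-isomorphism of $R$-complexes*
$$\theta:C_c^{\,n-*}(\tilde K)\longrightarrow C_*(CF,F).$$

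*Proof.* Let $D=H^d_c(\tilde K)$, and let $A$ be the bar construction of the additive group of $D$. Then $\Gamma$ acts on $A$ fixing the base point, and $H_q(A)=\bigwedge^qD$ [6, V.6.4]. Put $S=\Sigma^{n-d-2}A$. Since $n\ge d+3$, this is a simply connected suspension. Doubling in $D$ induces an equivariant map $\psi:S\to S$, which acts by $2^q$ on the summand $\bigwedge^qD$ of $\bar H_*(S)$. Using the suspension coordinate to add and subtract maps, form the equivariant cellular maps
$$\phi_j=\psi-2^j\cdot\mathrm{id}_S\qquad(j\ge2).$$
Let $F$ be the mapping telescope of a sequence of these maps in which each $\phi_j$ occurs infinitely often. The map $\phi_j$ is invertible on $\bigwedge^1D$ and zero on $\bigwedge^jD$. Hence $F$ is simply connected, and $\bar H_*(F)$ is $D$, concentrated in degree $n-d-1$.

Since $\Gamma$ is a duality group, both complexes in the statement have homology $D$ in degree $n-d$ and no other homology. The source is bounded and free, so the identity of $D$ lifts to a chain map $\theta$. ∎

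Define
$$(Y,X)=\tilde K\times_\Gamma(CF,F).$$
Then $Y\to K$ is a homotopy equivalence, $\tilde Y$ is contractible, and $\tilde X=\tilde K\times F$ is simply connected. We identify $H^*(Y;R)$ with $H^*_c(\tilde K)$.

**Lemma 2.** *There is a class $z\in H_n(Y,X)$ such that $\cap\, z:H_c^{n-j}(\tilde K)\to H_j(\tilde Y,\tilde X)$ is an isomorphism for all $j$.*

*Proof.* Let $\sigma$ run over one oriented lift of each simplex of $K$. Write $|\sigma|$ for its dimension and $\sigma^*$ for its dual cochain. Put
$$z=\sum_\sigma(-1)^{|\sigma|(|\sigma|+1)/2}\ \sigma\times\theta(\sigma^*).$$
This is a cycle, because $\theta$ is a chain map and $\sum\partial\sigma\otimes\sigma^*=\sum\sigma\otimes\delta\sigma^*$ modulo the diagonal action of $\Gamma$.

Cap $z$ with a cocycle $\alpha\in C^p_c(\tilde K)$, and then apply the homotopy equivalence $(\tilde Y,\tilde X)\to(CF,F)$. Only the terms with $|\sigma|=p$ survive, and their sum is $\pm\theta(\alpha)$. So, up to sign, $\cap\, z$ is the isomorphism induced by $\theta$. ∎

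## 4. The manifold

Put $m=\lfloor n/2\rfloor$ and $k=n-m$, so that $3\le m\le k\le m+1$. Call a map $f:(M,\partial M)\to(Y,X)$ from a compact oriented smooth $n$-manifold *admissible* if:

- **(a)** $f_*[M]$ is a nonzero multiple of $z$;
- **(b)** $M$ is connected, $f:M\to Y$ is a $\pi_1$-isomorphism, and $(M,\partial M)$ is 2-connected.

In particular, $\partial M$ is then connected and $\pi_1\partial M\cong\pi_1M\cong\Gamma$. We also consider the condition

- **(c)** $\bar H_j(\tilde M)=0$ for $j<m$.

**The starting manifold.** By (T1) there is a stably framed $M$ with a map $f$ satisfying (a). Apply (T2) to $\partial M\to X$ and glue the resulting bordism to $M$. Now $\partial M$ is connected, with fundamental group $\Gamma$. Next apply (T2) to make $M\to Y$ an $m$-connected map. Neither step changes $f_*[M]$. The cover $\tilde M$ is now $(m-1)$-connected, and in particular $\pi_2M=0$. So (a), (b) and (c) all hold.

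For an admissible $f$, define the $R$-modules
$$P_j=\ker\bigl(f_*:H_j(\tilde M,\partial\tilde M)\to H_j(\tilde Y,\tilde X)\bigr).$$
By (b), $P_j=0$ for $j\le2$. We will kill the others.

**Lemma 3.** *Let $f$ be admissible. Then $f_*:H_j(\tilde M,\partial\tilde M)\to H_j(\tilde Y,\tilde X)$ is onto for all $j$, and:*

1. *If $P_j=0$ for $j<i$, then $P_i$ is finitely generated.*
2. *If (c) holds and $P_j=0$ for $j<k$, then $P_k$ is stably free and $P_j=0$ for $j>k$.*
3. *If $P_*$ is $R^s$ concentrated in degree $k$, then $\bar H_*(\tilde M)$ is $R^s$ concentrated in degree $m$.*

*Proof.* By (a) and Lemma 2, the composite
$$H_c^{n-j}(\tilde K)\xrightarrow{\ f^*\ }H_c^{n-j}(\tilde M)\xrightarrow[\cong]{\ \cap[M]\ }H_j(\tilde M,\partial\tilde M)\xrightarrow{\ f_*\ }H_j(\tilde Y,\tilde X)$$
is an isomorphism. So $f_*$ is onto, and $f^*$ is injective with cokernel $P_j$.

Use a finite mapping cylinder to regard $M\to K$ as an inclusion, and put $C=C_*(\tilde K,\tilde M)$. This is a finite complex of finitely generated free $R$-modules. Let $C^*=C_c^*(\tilde K,\tilde M)$ be its dual. The exact sequences of the pair give
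$$H_{j+1}(C)\cong\bar H_j(\tilde M),\qquad H^{n+1-j}(C^*)\cong P_j .$$
We now use the fact that a bounded exact sequence of projective modules ending in $\to0$ splits.

(1) The part of $C^*$ above degree $n+1-i$ is exact and splits off. So the cocycles of degree $n+1-i$ form a direct summand of $C^{n+1-i}$, and are finitely generated.

(2) By (c), $C$ is exact in degrees $\le m$. Splitting off this part replaces $C$ by a chain equivalent finite complex $Q$ of finitely generated stably free modules in degrees $\ge m+1$. As $m+1=n+1-k$, this gives $P_j=0$ for $j>k$. It also gives an exact sequence
$$0\to P_k\to Q^{m+1}\to Q^{m+2}\to\cdots\to0 .$$
This sequence splits, so $P_k$ is stably free.

(3) Here $C^*$ is chain equivalent to $R^s$ in degree $m+1$. Hence so is its dual $C$. ∎

Call a map $\Delta:(D^i,S^{i-1})\to(\tilde M,\partial\tilde M)$ a *null disc* if its image in $\pi_i(\tilde Y,\tilde X)$ is trivial. Its homology class $[\Delta]$ then lies in $P_i$. As $\tilde Y$ is contractible, $\Delta$ is null exactly when its boundary becomes null-homotopic in $\tilde X$.

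**Lemma 4** (finding a disc). *Let $f$ be admissible and satisfy (c). Let $3\le i\le k$, and suppose $P_j=0$ for $j<i$. Then for every $x\in P_i$ there are an integer $t\ne0$ and a null disc representing $tx$.*

*Proof.* Let $g:\partial\tilde M\to\tilde X$ be induced by $f$. Since $\tilde Y$ is contractible, $f_*$ is identified with the composite
$$H_{j+1}(\tilde M,\partial\tilde M)\xrightarrow{\ \partial\ }\bar H_j(\partial\tilde M)\xrightarrow{\ g_*\ }\bar H_j(\tilde X).$$
So $g_*$ is onto for every $j$, by Lemma 3. For $j\le i-2$ the composite is injective, and $\partial$ is onto by (c), so $g_*$ is injective. Hence $H_j(\tilde X,\partial\tilde M)=0$ for $j<i$.

In what follows we freely replace $x$ by a nonzero multiple. Since $g_*\partial x=0$, the class $\partial x$ comes from $H_i(\tilde X,\partial\tilde M)$. By (T3) it is represented by an $(i-1)$-sphere in $\partial\tilde M$ that is null-homotopic in $\tilde X$.

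By (c) and (T3), $\pi_j(\tilde M)\otimes\mathbb Q\cong H_j(\tilde M)$ for $2\le j\le k$, because $k\le 2m-2$. Our sphere is null-homologous in $\tilde M$, so after taking a multiple it bounds a disc $\Delta$ there. This is a null disc. The difference $x-[\Delta]$ comes from $H_i(\tilde M)$, so after taking a further multiple it is represented by an $i$-sphere in $\tilde M$. Add that sphere to $\Delta$. ∎

**Lemma 5** (removing a disc). *Let $f$ be admissible, and let $\Delta$ be a null disc of dimension $i$, where $2\le i\le k$. There is an admissible $f':(M',\partial M')\to(Y,X)$ with $P'_j\cong P_j$ for $j\ne i,i+1$ and an exact sequence*
$$0\to P_{i+1}\to P'_{i+1}\to R\xrightarrow{\,1\mapsto[\Delta]\,}P_i\to P'_i\to0.$$
*If $i<k$ and $M$ satisfies (c), then so does $M'$.*

*Proof.* We have $n-i\ge3$ and $2i-n+1\le2$. So by (T4) we may assume that $\Delta$ projects to a properly embedded disc in $M$. Let $N\cong D^i\times D^{n-i}$ be a tubular neighbourhood of this disc. Put
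$$M'=\overline{M\setminus N},\qquad T=\partial M\cup N=\partial M'\cup N,$$
and round the corners of $M'$. As $\Delta$ is null, we can homotope $f$ relative to $\partial M$ so that $f(T)\subset X$. Let $f'=f|_{M'}$. The classes $[M]$ and $[M']$ agree in $H_n(M,T)$, so $f'$ satisfies (a).

Up to homotopy,
$$M=M'\cup e^{n-i},\qquad T=\partial M'\cup e^{n-i}=\partial M\cup e^i .$$
The isomorphism $\pi_1\partial M\to\pi_1M$ factors through the surjection $\pi_1\partial M\to\pi_1T$, so $\pi_1T\cong\Gamma$. As $n-i\ge3$, both $M'$ and $\partial M'$ are connected with fundamental group $\Gamma$. If $i<k$, then $n-i>m$, so (c) is preserved.

By excision, the sequence of the triple $(\tilde M,\tilde T,\partial\tilde M)$ reads
$$\cdots\to H_j(\tilde T,\partial\tilde M)\to H_j(\tilde M,\partial\tilde M)\xrightarrow{\ q\ }H_j(\tilde M',\partial\tilde M')\to H_{j-1}(\tilde T,\partial\tilde M)\to\cdots .$$
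Here $H_*(\tilde T,\partial\tilde M)$ is free over the group ring on the single generator $\Delta$, of degree $i$. With integer coefficients, the sequence shows that $H_j(\tilde M',\partial\tilde M';\mathbb Z)=0$ for $j\le2$. So $(M',\partial M')$ is 2-connected, and $f'$ satisfies (b).

With rational coefficients, $f_*=f'_*q$ is onto in every degree. The sequence therefore stays exact when the source and target of $q$ are replaced by $P_j$ and $P'_j$. ∎

**Proof of Theorem A.** Begin with the starting manifold, which satisfies (a), (b) and (c).

*Step 1: kill $P_i$ for $i=3,\dots,k-1$ in turn.* By Lemma 3(1), $P_i$ is finitely generated. Nonzero integers are units of $R$, so Lemmas 4 and 5 let us kill its generators one at a time. This preserves (c) and the vanishing of the lower $P_j$. At the end, Lemma 3 shows that $P_*$ is concentrated in degree $k$, where it is finitely generated and stably free.

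*Step 2: make $P_k$ free.* Apply Lemma 5 to a constant disc of dimension $k-1$. This replaces $P_k$ by $P_k\oplus R$, leaves the other $P_j$ zero, and preserves (c). After finitely many repetitions, $P_k\cong R^s$ for some $s$.

*Step 3: reduce $s$ to zero.* Suppose $s>0$. By Lemma 3(3), condition (c) holds. So Lemma 4 gives a null disc $\Delta$ representing an element of a basis of $P_k$. Remove it by Lemma 5. The map $R\to P_k$ is injective, so $P'_*$ is $R^{s-1}$, concentrated in degree $k$. Repeat.

When $s=0$, Lemma 3(3) says that $\tilde M$ is $\mathbb Q$-acyclic. Condition (b) gives $\pi_1\partial M\cong\pi_1M\cong\Gamma$. ∎

## 5. Groups without duality

This section is not needed for Theorem A.

**Proof of Theorem B.** It suffices to prove Lemma 1 under the weaker hypothesis. The complex $E_*=C_c^{\,n-2-*}(\tilde K)$ has homology $V=H_*(E)$ concentrated in positive degrees. Let $A$ be the simplicial $R$-module that corresponds under the Dold–Kan equivalence to the truncation $\tau_{\ge1}E$. Viewed as a chain complex, $A$ is chain equivalent to $E$.

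The realization $|A|$ is a connected topological abelian group with homotopy groups $V$. By the Cartan–Serre computation for Eilenberg–MacLane spaces, its rational Pontryagin ring is the free graded-commutative algebra $\bigoplus_q\mathrm{Sym}^qV$ on the Hurewicz image. The doubling map $\psi$ acts on $\mathrm{Sym}^qV$ by $2^q$. Form the telescope $F$ on $S=\Sigma|A|$ exactly as in Lemma 1. It is simply connected, and $S\to F$ maps the summand $\mathrm{Sym}^1V$ isomorphically onto $\bar H_*(F)$.

It remains to construct $\theta$. Let $\bar C=\mathbb Q[A]/\mathbb Q[0]$ be the reduced simplicial chain complex of $A$. Let $\varepsilon:\bar C\to A$ be the surjective $R$-chain map $[a]\mapsto a$. On homology it is left inverse to the Hurewicz map. Since $\varepsilon\psi=2\varepsilon$, it kills $\mathrm{Sym}^qV$ for $q\ge2$. So $J=\ker\varepsilon$ has homology $\bigoplus_{q\ge2}\mathrm{Sym}^qV$. The chain map $\psi-2$ takes values in $J$, and
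$$(\varepsilon,\ \psi-2):\bar C\longrightarrow A\oplus J$$
is a quasi-isomorphism, because $2^q-2\neq0$ for $q\ge2$.

As $E$ is bounded and free, the map $E\simeq A\subset A\oplus J$ lifts up to homotopy to a chain map $E\to\bar C$. This lift carries $H_*(E)$ isomorphically onto $\mathrm{Sym}^1V$. Suspend, include $S$ in $F$, and take the cone. These operations raise degrees by two and give the required quasi-isomorphism $\theta:C_c^{\,n-*}(\tilde K)\to C_*(CF,F)$. ∎
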